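\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Invariant factors from products of cyclotomic polynomials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noferini and Williams recently determined the Smith form of $f(C_g)$, where
$C_g$ denotes a companion matrix, for all products of cyclotomic polynomials
$f,g$ with $g/\gcd(f,g)$ squarefree. We give a short, self-contained proof of
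their theorem in full generality. For coprime polynomials whose cyclotomic
indices are powers of a prime $p$, one Euclidean division shows that the low
degree elements of $\langle f,g\rangle$ are divisible by explicit powers of $p$.
These powers multiply to the absolute value of the resultant, which forces them
to be the invariant factors. Arbitrary indices are then handled by the
substitution $t\mapsto t^a$.
\end{abstract}

\section{Introduction}

In \cite{NW26}, Noferini and Williams compute the invariant factors of a large
family of integer matrices built from cyclotomic polynomials, and apply the
result to groups, knots, graphs and $K$-theory. The purpose of this note is to
simplify the proof of their main theorem.

We first fix the setting. For a monic $g\in\Z[t]$ of degree $n$, we identify a
polynomial of degree less than $n$ with the row of its coefficients, starting
from that of $t^{n-1}$. The \emph{companion matrix} $C_g$ acts on such rows as
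multiplication by $t$ modulo $g$. For $f\in\Z[t]$, the rows of $f(C_g)$ are
therefore the remainders of $t^{n-1}f,\ldots,tf,f$ on division by $g$. We have
$\lvert\det f(C_g)\rvert=\lvert\Res(f,g)\rvert$, and the cokernels of $f(C_g)$
over $\Z$ and over the $p$-adic integers $\Z_p$ are
\[
 M(f,g):=\Z[t]/\langle f,g\rangle,\qquad M_p(f,g):=\Z_p[t]/\langle f,g\rangle.
\]
The symbols $\sim$, $\SF$, $\nu_p$, $\varphi$ and $\Phi_d$ stand for unimodular
equivalence, the Smith form, the $p$-adic valuation, Euler's function and the
cyclotomic polynomial of \emph{index} $d$. Over a PID, two square matrices of
equal size are equivalent exactly when their cokernels are isomorphic. Products
may be empty and, unless stated otherwise, may have repeated factors.

Several cases were known before \cite{NW26}. Resultants of cyclotomic
polynomials are computed in \cite{Apostol70}. The pair $f=(t-1)^m$,
$g=t^{p^r}-1$ arises in the $K$-theory of lens spaces and is treated in
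\cite{Yanagida76}. Pairs of single cyclotomic polynomials, and the circulants
attached to torus knots, are treated in \cite{NW21}. The only proof of the
general theorem that we know is the original one. For prime power indices, it
follows the whole Smith form as factors are adjoined to $g$. This takes the
arithmetic of $\Z_p[\zeta_{p^c}]$, a block triangularization with a rank
condition, the elimination of an off-diagonal block, and a separate case based
on interchanging $f$ and $g$ \cite[Section 3.1]{NW26}. The passage to arbitrary
indices uses Hensel's Lemma and unramified extensions of $\QQ_p$
\cite[Section 3.2]{NW26}.

None of these steps is needed below. The main saving is that we prove only
\emph{lower bounds} for the divisibility of individual polynomials in an ideal;
the resultant then turns all of them into equalities at once. We use no result
of \cite{NW21,NW24,NW26} without proof, but the following ideas are borrowed.
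\begin{itemize}
\item Describing a polynomial ideal degree by degree goes back at least to
Szekeres \cite{Szekeres52} for $\Z[x]$, and is the basis of Lazard's structure
theorem for bivariate ideals \cite{Lazard85}. The link with Smith forms is
spelled out in \cite[proof of Lemma 2.1]{Villard23}. Lemma \ref{lem:criterion}
is an easy statement of this kind.
\item From \cite{NW26} we take the ordering of the factors by index, their
grouping by the part of the index that is coprime to $p$, and the rescaling of a
Euclidean division to estimate its remainder. In particular, Lemma
\ref{lem:division}(i) is a variant of \cite[Lemma 3.6]{NW26}. Lemma
\ref{lem:division}(ii), which takes the place of the block matrix computations,
is a Newton polygon argument in the tradition of Dumas \cite{Dumas06}.
\item The removal of common factors is \cite[Theorem A]{NW21}, and the effect of
$t\mapsto t^a$ on a cokernel is a case of \cite[Theorem 3.13]{NW24}; see
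\cite{CMW95} for its effect on cyclotomic resultants.
\end{itemize}

Section \ref{sec:main} states the theorem, first for prime power indices and
then in general. Section \ref{sec:proof} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Local Smith forms for prime power indices}

The first statement is \cite[Theorem 2.2]{NW26}, where it is formulated over
$\Z_p$.

\begin{theorem}[Noferini--Williams]\label{thm:closed}
Fix a prime $p$, disjoint finite sets $A,B\subset\Z_{\geq0}$ with
$B\neq\varnothing$, and integers $k_h\geq1$ for $h\in A$. Put
\[
 F:=\prod_{h\in A}\Phi_{p^h}^{k_h},\qquad G:=\prod_{b\in B}\Phi_{p^b},\qquad
 e_h:=\varphi(p^h)\quad(h\geq0).
\]
To each $b\in B$ attach the integers $N_b,q_b,r_b,\alpha_b,\delta_b$ given by
\[
 N_b:=\max\Bigl(0,\sum_{h\in A,\,h<b}k_he_h-\sum_{c\in B,\,c<b}e_c\Bigr)
 =q_be_b+r_b,\qquad 0\leq r_b<e_b,
\]
\[
 \alpha_b:=\sum_{h\in A,\,h>b}k_h+\#\{c\in B:c>b\},\qquad
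 \delta_b:=\#\{c\in B:c>b,\ \text{no $h\in A$ has }b<h<c\}.
\]
Then, over $\Z$ and hence over $\Z_p$,
\begin{equation}\label{eq:closed}
 F(C_G)\sim\bigoplus_{b\in B}
 \begin{cases}
  p^{\alpha_b-\delta_b}I_{e_b-r_b}\oplus p^{\alpha_b+1}I_{r_b},&\text{if }q_b=0,\\
  p^{\alpha_b+q_b}I_{e_b-r_b}\oplus p^{\alpha_b+q_b+1}I_{r_b},&\text{if }q_b\geq1.
 \end{cases}
\end{equation}
\end{theorem}

\subsection{Global Smith forms}

The main theorem is \cite[Theorem 2.4]{NW26}, which reads as follows.

\begin{theorem}[Noferini--Williams]\label{thm:global}
Let $f$ and $g\neq1$ be products of cyclotomic polynomials. Write $f=zF$ and
$g=zG$ with $z:=\gcd(f,g)$, and assume that $G$ is squarefree. Put
$\ell:=\deg z$ and $m:=\deg G$, and let $k(d)$ be the multiplicity of $\Phi_d$
in $F$. Given a prime $p$ and an integer $a\geq1$ with $p\nmid a$, set
\[
 A_{p,a}:=\{h\geq0:k(ap^h)>0\},\qquad B_{p,a}:=\{h\geq0:\Phi_{ap^h}\mid G\}.
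\]
If $B_{p,a}\neq\varnothing$, denote by $D_{p,a}$ the right hand side of
\eqref{eq:closed} for the data $A_{p,a}$, $B_{p,a}$, $k_h=k(ap^h)$. Then, for
each prime $p$,
\begin{equation}\label{eq:globallocal}
 f(C_g)\sim\Biggl(\bigoplus_{\substack{a\geq1,\ p\nmid a\\B_{p,a}\neq\varnothing}}
 \bigoplus_{j=1}^{\varphi(a)}D_{p,a}\Biggr)\oplus0_{\ell\times\ell}
 \qquad\text{over }\Z_p.
\end{equation}
Moreover, if $p^{\eta_{p,1}}\leq\cdots\leq p^{\eta_{p,m}}$ are the nonzero
entries of this diagonal matrix, then
\begin{equation}\label{eq:global}
 \SF(f(C_g))=\Bigl(\bigoplus_{i=1}^m\prod_pp^{\eta_{p,i}}\Bigr)
 \oplus0_{\ell\times\ell}.
\end{equation}
\end{theorem}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:closed}}

The change of variable $t=1+x$ preserves degrees and the group $M(F,G)$. In this
subsection we may therefore work in $\Z[x]$, with each $\Phi_{p^h}$ replaced by
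$Q_h(x):=\Phi_{p^h}(1+x)$. We have $Q_0=x$. For $c\geq1$, the identities
$\Phi_{p^c}(t)=\sum_{j=0}^{p-1}t^{jp^{c-1}}$ and
$\prod_{h<c}\Phi_{p^h}(t)=t^{p^{c-1}}-1$ show that
\begin{equation}\label{eq:tower}
 Q_c\equiv p\bmod Q_0\cdots Q_{c-1},\qquad e_0+\cdots+e_{c-1}=p^{c-1}\leq e_c.
\end{equation}
In particular $Q_c(0)=p$. As $Q_c\equiv x^{e_c}\bmod p$, this gives
\begin{equation}\label{eq:eisenstein}
 Q_c\equiv x^{e_c}+p\bmod px\qquad(c\geq1).
\end{equation}

\subsubsection{Two lemmata}

The first lemma explains why lower bounds are enough.

\begin{lemma}\label{lem:criterion}
Let $F,G\in\Z[x]$, with $G$ monic of degree $n$, and let $s_0,\ldots,s_{n-1}$ be
positive integers with product $\lvert\Res(F,G)\rvert$. Suppose that, for
$0\leq i<n$, every polynomial of degree $i$ in $\langle F,G\rangle$ is divisible
by $s_i$. Then $F(C_G)\sim s_{n-1}\oplus\cdots\oplus s_0$.
\end{lemma}

\begin{proof}
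Unimodular row operations turn $F(C_G)$ into a nonsingular upper triangular
matrix $T$. Its rows are elements of $\langle F,G\rangle$ of degrees
$n-1,\ldots,0$, so $T=(s_{n-1}\oplus\cdots\oplus s_0)V$ for an integer matrix
$V$. Comparing determinants gives $\det V=\pm1$.
\end{proof}

The second lemma supplies the bounds.

\begin{lemma}\label{lem:division}
Let $c\geq1$ and $e:=e_c$. Let $P$ and $H$ be products of polynomials $Q_h$ with
$h<c$, of degrees $\lambda$ and $\gamma$ respectively, with $H$ squarefree. Let
$R\in\langle P,HQ_c\rangle$ have degree $i<\gamma+e$.
\begin{enumerate}
\item[(i)] Every coefficient $a$ of $R$ satisfies $\nu_p(a)\geq(\lambda-i)/e$.
\item[(ii)] If $i<\min(\lambda,\gamma)$, then $R\in\langle pP,H\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi:=p^{1/e}$ and $\O:=\Z[\pi]\cong\Z[X]/\langle X^e-p\rangle$, so that
$\O/\pi\O=\F_p$ and $\O\cap\QQ=\Z$. Recall that $Q_0=x$ and that $e_h<e$ for
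$1\leq h<c$. Hence, by \eqref{eq:eisenstein}, for $h\leq c$ the monic polynomial
$\pi^{-e_h}Q_h(\pi y)$ lies in $\O[y]$, and its reduction modulo $\pi$ is
$y^{e_h}$ if $h<c$ and $y^e+1$ if $h=c$. Thus we have monic polynomials in
$\O[y]$
\[
 \widetilde P:=\pi^{-\lambda}P(\pi y)\equiv y^\lambda,\qquad
 \widetilde K:=\pi^{-\gamma-e}H(\pi y)Q_c(\pi y)\equiv y^\gamma(y^e+1)\pmod\pi.
\]
Write $R=UP+VHQ_c$ with $U,V\in\Z[x]$, and let $s\in\{0,\ldots,e\}$ be maximal
with $U\in\langle p,x^s\rangle$. Then $\widetilde U:=\pi^{-s}U(\pi y)$ lies in
$\O[y]$. Substituting $x=\pi y$ and dividing by $\pi^{s+\lambda}$, we find
\begin{equation}\label{eq:division}
 \widetilde U\widetilde P=W\widetilde K+\widetilde R,\qquad
 \widetilde R:=\pi^{-s-\lambda}R(\pi y),
\end{equation}
for some $W\in\QQ(\pi)[y]$. Since $i<\deg\widetilde K$, this is the Euclidean
division of an element of $\O[y]$ by a monic element of $\O[y]$. Consequently
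$W,\widetilde R\in\O[y]$.

(i) As $\widetilde R\in\O[y]$ has degree $i$ and $s\geq0$, every coefficient $a$
of $R$ satisfies $a\pi^{i-\lambda}\in\O$. Taking $e$-th powers gives
$a^ep^{i-\lambda}\in\Z$, as required.

(ii) Suppose that $s<e$. Then $U\equiv ux^s\bmod\langle p,x^{s+1}\rangle$ for an
integer $u$ coprime to $p$, and so $\widetilde U\equiv uy^s\bmod\pi$. Reducing
\eqref{eq:division}, we get
\[
 uy^{s+\lambda}\equiv Wy^\gamma(y^e+1)+\widetilde R\pmod\pi.
\]
The reduction of $\widetilde R$ is thus a multiple of
$y^{\min(\lambda,\gamma)}$ of degree at most $i$, so it is zero. But then
$y^e+1$ divides a nonzero monomial in $\F_p[y]$, which is impossible. Hence
$s=e$. Since $H\equiv x^\gamma\bmod p$, and $\gamma\leq e$ by \eqref{eq:tower},
we obtain $U\in\langle p,x^e\rangle\subseteq\langle p,H\rangle$. Therefore
$R\in\langle pP,H\rangle$.
\end{proof}

\subsubsection{Proof of \texorpdfstring{\eqref{eq:closed}}{the local formula}}

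\begin{proof}[Proof of Theorem \ref{thm:closed}]
For $b\in B$, let $F_b$ and $G_b$ be the products, with multiplicity, of the
factors $Q_h$ with $h<b$ in $F$ and $G$ respectively. Put $\lambda_b:=\deg F_b$
and $\gamma_b:=\deg G_b$, so that $N_b=\max(0,\lambda_b-\gamma_b)$. Each integer
$i$ with $0\leq i<n:=\deg G$ is uniquely of the form $i=\gamma_b+j$ with
$b\in B$ and $0\leq j<e_b$. For $c\in B$, we then have $i<\gamma_c$ if and only
if $c>b$. Define
\begin{equation}\label{eq:mu}
 \mu_i:=\sum_{h\in A,\,h>b}k_h
 \;+\;\#\{c\in B:i<\min(\lambda_c,\gamma_c)\}
 \;+\;\left\lceil\frac{N_b-j}{e_b}\right\rceil.
\end{equation}
The third term is $q_b+1$ for $j<r_b$, and $q_b$ for $j\geq r_b$. We check the
two hypotheses of Lemma \ref{lem:criterion} for $s_i=p^{\mu_i}$, and then
compare the outcome with \eqref{eq:closed}.

\medskip\noindent
\emph{Step 1: every $R\in\langle F,G\rangle$ of degree $i$ is divisible by
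$p^{\mu_i}$.} Note first that, for $P,H\in\Z[x]$ with $H$ monic of degree
greater than $i$,
\begin{equation}\label{eq:divide}
 R\in\langle pP,H\rangle\quad\Longrightarrow\quad R/p\in\langle P,H\rangle.
\end{equation}
Indeed, if $R=pUP+VH$, then comparing degrees modulo $p$ shows that $p\mid V$.

Now delete from the two generators $F,G$ all factors $Q_c$ with $c>b$, one at a
time, always choosing the largest remaining $c$. The second generator stays a
multiple of $G_bQ_b$, so its degree stays greater than $i$. There are two kinds
of deletion.
\begin{itemize}
\item If $c\in A$, we pass from an ideal $\langle PQ_c,H\rangle$ to
$\langle P,H\rangle$, where $H$ divides $Q_0\cdots Q_{c-1}$. By
\eqref{eq:tower}, the old ideal equals $\langle pP,H\rangle$. By
\eqref{eq:divide}, the new ideal contains $R/p$, and we replace $R$ by $R/p$.
\item If $c\in B$, we pass from $\langle F_c,G_cQ_c\rangle$ to
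$\langle F_c,G_c\rangle$, which still contains $R$. If moreover
$i<\min(\lambda_c,\gamma_c)$, then the new ideal contains $R/p$, by Lemma
\ref{lem:division}(ii) and \eqref{eq:divide}, and we replace $R$ by $R/p$.
\end{itemize}
The number of divisions by $p$ is the sum of the first two terms of
\eqref{eq:mu}, and we end with a polynomial of degree $i$ in
$\langle F_b,G_bQ_b\rangle$. If $N_b=0$, the third term is zero and we are done.
Otherwise $b\geq1$ and $N_b-j=\lambda_b-i$, so Lemma \ref{lem:division}(i)
provides the third term.

\medskip\noindent
\emph{Step 2: $\prod_ip^{\mu_i}=\lvert\Res(F,G)\rvert$.} Summing each term of
\eqref{eq:mu} over $0\leq i<n$ gives
\[
 \sum_i\mu_i
 =\sum_{b\in B}\Bigl(e_b\sum_{h\in A,\,h>b}k_h+\min(\lambda_b,\gamma_b)+N_b\Bigr)
 =\sum_{b\in B}\sum_{h\in A}k_he_{\min(h,b)},
\]
because $\min(\lambda_b,\gamma_b)+N_b=\lambda_b=\sum_{h\in A,\,h<b}k_he_h$. For
$h<c$, by \eqref{eq:tower}, $Q_c$ takes the value $p$ at each root of $Q_h$.
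Hence $\lvert\Res(Q_h,Q_b)\rvert=p^{e_{\min(h,b)}}$ whenever $h\neq b$, and the
claim follows from the multiplicativity of the resultant.

\medskip\noindent
\emph{Step 3: comparison with \eqref{eq:closed}.} Lemma \ref{lem:criterion} now
gives $F(C_G)\sim\bigoplus_ip^{\mu_i}$. The second term of \eqref{eq:mu} counts
the $c\in B$ with $c>b$ and $i<\lambda_c$. If some $h\in A$ satisfies $b<h<c$,
then $c$ is counted, since \eqref{eq:tower} gives
$\lambda_c\geq e_h\geq\gamma_b+e_b>i$. The other $\delta_b$ values of $c>b$ have
$\lambda_c=\lambda_b$, so they are counted exactly when $j<N_b$. Thus
\[
 \mu_i=\begin{cases}
 \alpha_b+\lceil(N_b-j)/e_b\rceil,&\text{if }j<N_b,\\
 \alpha_b-\delta_b,&\text{if }j\geq N_b.
 \end{cases}
\]
The $r_b$ values $j<r_b$ give $\alpha_b+q_b+1$. The other $e_b-r_b$ values give
$\alpha_b+q_b$ if $q_b\geq1$, and $\alpha_b-\delta_b$ if $q_b=0$. These are the
exponents in \eqref{eq:closed}.
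\end{proof}

\begin{example}
Let $p=2$, $F=Q_1^3=(x+2)^3$ and $G=Q_0Q_2=x^3+2x^2+2x$. Then \eqref{eq:mu}
gives $\mu_0=3+1+0$ and $\mu_1=\mu_2=0+0+1$, while
$\lvert\Res(F,G)\rvert=2^6$. The row reduction in Lemma \ref{lem:criterion} is
\[
 F(C_G)=\begin{bmatrix}-4&-4&0\\2&0&0\\4&10&8\end{bmatrix}
 \longrightarrow\begin{bmatrix}2&0&0\\0&2&8\\0&0&16\end{bmatrix}
 =(2\oplus2\oplus16)\begin{bmatrix}1&0&0\\0&1&4\\0&0&1\end{bmatrix}.
\]
\end{example}

\subsection{Proof of Theorem \ref{thm:global}}

We return to the variable $t$ and fix a prime $p$. Given a product
$P=\prod_h\Phi_{p^h}^{k_h}$ and an integer $a\geq1$ with $p\nmid a$, we write
$P^{[a]}:=\prod_h\Phi_{ap^h}^{k_h}$.

\begin{lemma}\label{lem:indices}
Let $a$ range over a finite set of positive integers coprime to $p$, and let
$P_a,H_a$ be products of cyclotomic polynomials whose indices are powers of $p$.
Then, as $\Z_p$-modules,
\[
 M_p\Bigl(\prod_aP_a^{[a]},\prod_aH_a^{[a]}\Bigr)
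 \cong\bigoplus_aM_p\bigl(P_a^{[a]},H_a^{[a]}\bigr)
 \cong\bigoplus_aM_p(P_a,H_a)^{\varphi(a)}.
\]
\end{lemma}

\begin{proof}
Let $a\neq a'$ be coprime to $p$. Modulo $p$, the polynomials $\Phi_a$ and
$\Phi_{a'}$ are coprime, because their product divides the separable polynomial
$t^{aa'}-1$. Since $\Phi_{ap^h}$ divides
$\Phi_a(t^{p^h})\equiv\Phi_a^{p^h}\bmod p$, the same is true of $\Phi_{ap^h}$
and $\Phi_{a'p^{h'}}$ for all $h,h'\geq0$. Their resultant is then a unit of
$\Z_p$, so they generate the unit ideal of $\Z_p[t]$. By the Chinese Remainder
Theorem, $\Z_p[t]/\langle\prod_aH_a^{[a]}\rangle$ is the product of the rings
$\Z_p[t]/\langle H_a^{[a]}\rangle$, and in the $a$-th ring every
$P_{a'}^{[a']}$ with $a'\neq a$ is a unit. This proves the first isomorphism.

For the second, let $P,H$ be any two products of cyclotomic polynomials whose
indices are powers of $p$, and let $p\nmid a$. The standard identity
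$\Phi_{p^h}(t^a)=\prod_{d\mid a}\Phi_{dp^h}(t)$ gives
$P(t^a)=\prod_{d\mid a}P^{[d]}$, and likewise for $H$. Since $\Z_p[t]$ is free
of rank $a$ over $\Z_p[t^a]$, and by the first isomorphism,
\[
 M_p(P,H)^a\cong M_p\bigl(P(t^a),H(t^a)\bigr)
 \cong\bigoplus_{d\mid a}M_p\bigl(P^{[d]},H^{[d]}\bigr).
\]
By the structure theorem, common direct summands of finitely generated
$\Z_p$-modules can be cancelled. As $a=\sum_{d\mid a}\varphi(d)$, induction on
$a$ yields $M_p(P^{[a]},H^{[a]})\cong M_p(P,H)^{\varphi(a)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Multiplication by $z$ embeds $M(F,G)$ in $M(f,g)$, with free quotient
$\Z[t]/\langle z\rangle\cong\Z^\ell$. Hence $M(f,g)\cong M(F,G)\oplus\Z^\ell$,
and likewise over $\Z_p$. For $p\nmid a$, put
\[
 P_a:=\prod_{h\in A_{p,a}}\Phi_{p^h}^{k(ap^h)},\qquad
 H_a:=\prod_{b\in B_{p,a}}\Phi_{p^b}.
\]
Then $F=\prod_aP_a^{[a]}$ and, as $G$ is squarefree, $G=\prod_aH_a^{[a]}$. By
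Lemma \ref{lem:indices},
\[
 M_p(f,g)\cong\Bigl(\bigoplus_aM_p(P_a,H_a)^{\varphi(a)}\Bigr)\oplus\Z_p^\ell.
\]
If $B_{p,a}=\varnothing$, then $M_p(P_a,H_a)=0$. Otherwise, the sets $A_{p,a}$
and $B_{p,a}$ are disjoint because $F$ and $G$ are coprime, and Theorem
\ref{thm:closed} identifies $M_p(P_a,H_a)$ with the cokernel of $D_{p,a}$ over
$\Z_p$. The two sides of \eqref{eq:globallocal} therefore have isomorphic
cokernels. They also have the same size, namely
$\sum_a\varphi(a)\deg H_a+\ell=m+\ell$, so they are equivalent.

Finally, the Smith form over $\Z$ is, up to units, also the Smith form over each
$\Z_p$. Hence it has $m$ nonzero entries, and the $i$-th of them has $p$-adic
valuation $\eta_{p,i}$ for every $p$. This is \eqref{eq:global}.
\end{proof}

\begin{remark}
Since $M(f,g)=M(g,f)$, Theorem \ref{thm:global} also determines the Smith form
of $f(C_g)$ when $F$, instead of $G$, is squarefree. This recovers
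\cite[Remark 2.6]{NW26}.
\end{remark}

\section*{AI statement}

This note, including its proofs, was produced by an AI system. The proofs have
not been formally verified.

\end{document}
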